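\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Sone}{\mathbf S^1}
\newcommand{\T}{\mathbf T}
\newcommand{\Vol}{\mathbf V}
\newcommand{\TAS}{\mathit{TAS}}
\newcommand{\SAS}{\mathit{SAS}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{A Short Proof of Luo's Theorem on Volume,\\
Normal Surfaces and Thurston's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Luo proved that a circle-valued angle structure of maximum
volume on a triangulated pseudo 3-manifold gives either a solution to
the generalized Thurston equation or a solution to Haken's equation
with one or two non-zero quadrilateral coordinates. We give a short
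self-contained proof. The main step is to add the volumes at two points
of a parabola through the maximum and to read off a solution to Haken's
equation from the leading term. The argument also shows that the
solution can be taken non-negative, and that in the second alternative
there is an embedded normal surface with one or two quadrilateral types.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main theorem}

A triangulated closed oriented pseudo 3-manifold $(M,\T)$ carries
Haken's linear equations for normal surfaces \cite{Ha} and Thurston's
algebraic equations for the shapes of ideal tetrahedra \cite{Th}. Luo
\cite{Lu1} connected the two by extending the volume maximization of
Casson and Rivin (see \cite{Ri}, \cite{FG}) to angles with values in the
circle. An $\Sone$-angle structure $p$ assigns a unit complex number
$p(q)$ to each normal quadrilateral $q$. The structures with a given
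curvature $k$ at the edges form a compact space $\SAS(\T,k)$, on which
the volume $\Vol$ is continuous. We call $q$ \emph{flat} for $p$ if
$p(q)=\pm1$. As in \cite[\S3.3]{Lu1}, $p$ is a \emph{smooth point} if no
quadrilateral is flat. Full definitions are given in \S2 and \S3.

Our purpose is to give a short proof of the following.

\head{Theorem 1.1} (Luo) {\it Let $(M,\T)$ be a triangulated closed
oriented pseudo 3-manifold, and let $p$ be a local maximum point of
$\Vol:\SAS(\T,k)\to\R$.

(a) If $p$ is smooth, then formula (\ref{shape}) turns $p$ into a
solution to the generalized Thurston equation with curvature $k$.

(b) If $q_0$ is flat for $p$, then Haken's equation has a solution $y$
with $y(q_0)\neq0$ and with exactly one or two non-zero quadrilateral
coordinates. Moreover, $y$ can be chosen to have non-negative integer
coordinates and to vanish at all quadrilaterals which are not flat.}

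\medskip
This contains theorem 1.1 of \cite{Lu1}, which is the case $k=1$, and
its version with curvature, theorem 3.2 of \cite{Lu1}. The last sentence
of (b) is an addition, since the solutions in \cite{Lu1} come with no
control of signs. It leads to a statement about surfaces which we have
not seen in the literature.

\head{Theorem 1.2} {\it If $\Vol:\SAS(\T,k)\to\R$ has a non-smooth local
maximum point, then $(M,\T)$ contains an embedded closed normal surface
with exactly one or two quadrilateral types.}

\subsection{The idea of the proof}

The difficulty lies in part (b), because the Lobachevsky function has
infinite slope at a flat angle. The proof in \cite{Lu1} computes
directional subderivatives of the volume for each kind of degenerate
tetrahedron, and introduces a generalized notion of critical point. It
then derives a functional equation for a sum of terms $\ell\ln|\ell|$
with $\ell$ linear, and proves a separate lemma on such equations. This
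is the only earlier proof we know; see also the survey \cite{Lu2}.

We replace these steps by one expansion. Take tangent vectors $u,v$,
move from $p$ by $su+s^2v$ and by $-su+s^2v$, and add the two changes in
volume. The Lobachevsky function is odd about each flat angle, so all
terms of order $s\ln s$ and $s$ cancel. What remains is
$$2(m_u,v)\,s^2\ln(1/s)+O(s^2),$$
where $m_u$ is an explicit vector with entries $0,1,2$. At a maximum,
$(m_u,v)$ must vanish for all $v$, and this makes $m_u$ the quadrilateral
part of a solution to Haken's equation. Each quadrilateral is treated
separately, so the kinds of degenerate tetrahedra play no role.

The remaining ingredients are also short. One formula, (\ref{mult}),
takes the place of both the Kang--Rubinstein basis theorem \cite{KR} and
the Neumann--Zagier form \cite{NZ}. The existence of an $\Sone$-angle
structure with $k=1$, obtained in \cite{Lu1} from characters of tori,
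follows by writing one down.

\subsection{Remarks}

Several ideas below are borrowed. Part (a) is the Casson--Rivin argument,
in the Lagrange multiplier form of \cite{Ri}. Lemma 2.1 is known: its
first part uses the edge and tetrahedral solutions of \cite{KR} as in
\cite{LT1} and \cite[theorem 2.2]{Lu1}, and its second part is
Tollefson's $Q$-matching equation \cite{Tol}. The formula in proposition
2.2 is the cross-ratio in Ptolemy coordinates \cite{GTZ} with all
coordinates $\pm1$; structures with values $\pm1$ are studied in
\cite{HKS}. Exploiting the infinite slope at degenerate angles goes back
to \cite{Ri} and \cite{Gu}. The choice of a generic vector in a
hyperplane in \S4.2 also occurs in \cite[lemma 4.4]{Lu1}. The deformation
in \S4.3 is of the type used by Futer and Gu\'eritaud (see \cite{FG},
\cite{Lu2}). The new step is the expansion in \S4.1.

Section 2 contains the combinatorics. Part (a) of theorem 1.1 is proved
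in \S3, and part (b) and theorem 1.2 are proved in \S4. We raise a
question in \S5. The appendix, which the main proof does not use,
recovers two further statements of \cite{Lu1}: the version for critical
points, and the existence of structures with prescribed curvature.

\section{Normal surfaces and angle structures}

\subsection{Triangulations}

The space $M$ is obtained from finitely many oriented tetrahedra by
gluing their faces in pairs by orientation-reversing affine maps. Write
$T$ for the set of tetrahedra and $E$ for the set of edges of $M$. We
name the vertices of a tetrahedron $\sigma=[a,b,c,d]$ before the gluing,
and write $ab$ for the edge of $M$ which comes from the segment from $a$
to $b$.

The tetrahedron $\sigma$ contains four normal triangles $t_a$, one
cutting off each vertex $a$. It contains three normal quadrilaterals
$q_{ab}=q_{cd}$, where $q_{ab}$ separates $\{a,b\}$ from $\{c,d\}$ and is
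said to \emph{face} the segments $ab$ and $cd$. Let $\triangle$ and
$\Box$ be the sets of all normal triangles and quadrilaterals. Let
$i(q,e)\in\{0,1,2\}$ be the number of segments faced by $q$ which become
the edge $e$. If $[a,b,c,d]$ is positively oriented and $q=q_{ab}$, put
$q'=q_{ac}$ and $q''=q_{ad}$. The cyclic order $q\to q'\to q''$ depends
only on the orientation.

Since the gluings reverse orientation, no edge is identified with itself
in reverse. Walking once around an edge $e=ab$, we meet positively
oriented tetrahedra
\begin{equation}\label{around}
\sigma_j=[a,b,c_j,c_{j+1}],\qquad j\in\Z/n\Z,
\end{equation}
with $\sigma_{j-1}$ glued to $\sigma_j$ along $abc_j$. A tetrahedron
appears once for each of its segments which becomes $e$. So a sum over
$\Box$ with weights $i(q,e)$ is a sum over the quadrilaterals $q_{ab}$ of
the $\sigma_j$, and likewise for products.

\subsection{Haken's equation and tangential angle structures}

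The normal arc which cuts off $a$ in the face $abc$ of $[a,b,c,d]$ lies
on the disks $t_a$ and $q_{bc}$. \emph{Haken's equation} for
$y\in\R^{\triangle}\times\R^{\Box}$ requires that, for each such arc, the
number $y(t_a)+y(q_{bc})$ be the same on the two sides of the face.

Let $\TAS$ be the space of all $w\in\R^{\Box}$ such that
\begin{equation}\label{tas}
\sum_{q\subset\sigma}w(q)=0\quad(\sigma\in T),\qquad
\sum_{q}i(q,e)\,w(q)=0\quad(e\in E).
\end{equation}
We give $\R^{\Box}$ the inner product $(\,,)$ for which the standard
basis $\{q^*\}$ is orthonormal.

\head{Lemma 2.1} {\it Let $y\in\R^{\Box}$ be orthogonal to $\TAS$.

(a) The vector $y$ extends to a solution to Haken's equation. If $y$ is
rational and non-negative, then a positive multiple of $y$ extends to a
solution in non-negative integers.

(b) For each edge $e$, we have $\sum_q i(q,e)\,(y(q')-y(q''))=0$.}

\head{Proof.} The vector $y$ is a linear combination of the coefficient
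vectors of the equations (\ref{tas}). That is, there is a function
$h:E\cup T\to\R$ such that in each $\sigma=[a,b,c,d]$,
\begin{equation}\label{mult}
y(q_{ab})=h(\sigma)+h(ab)+h(cd).
\end{equation}
Put $y(t_a)=-h(\sigma)-h(ab)-h(ac)-h(ad)$. Then
\begin{equation}\label{arc}
y(t_a)+y(q_{bc})=h(bc)-h(ab)-h(ac).
\end{equation}
The right side involves only the face $abc$, so Haken's equation holds.
If $y$ is rational, we may take $h$ rational. Adding one large integer to
all triangle coordinates and clearing denominators completes (a).

For (b), use (\ref{around}) and let $g_j=h(ac_j)-h(bc_j)$. By
(\ref{mult}), the term of $\sigma_j$ is
$y(q_{ac_j})-y(q_{ac_{j+1}})=g_j-g_{j+1}$. These terms add up to zero.
\done

\subsection{Existence of $\Sone$-angle structures}

Given $k:E\to\Sone$, the space $\SAS(\T,k)$ of \emph{$\Sone$-angle
structures with curvature $k$} consists of all $p:\Box\to\Sone$ such that
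\begin{equation}\label{sas}
\prod_{q\subset\sigma}p(q)=-1\quad(\sigma\in T),\qquad
\prod_q p(q)^{i(q,e)}=k(e)\quad(e\in E).
\end{equation}
It is closed in $(\Sone)^{\Box}$, hence compact.

\head{Proposition 2.2} {\it The space $\SAS(\T,1)$ is not empty.}

\head{Proof.} Direct the edges of $M$ arbitrarily. Let $\epsilon_{ab}=1$
if the segment $ab$ is directed from $a$ to $b$, and $\epsilon_{ab}=-1$
otherwise. Define
$$p(q_{ab})=\epsilon_{ac}\,\epsilon_{ad}\,\epsilon_{bc}\,\epsilon_{bd}.$$
Exchanging $\{a,b\}$ with $\{c,d\}$ changes four signs, so $p$ is well
defined. In a tetrahedron,
$$p(q_{ab})\,p(q_{ac})\,p(q_{ad})=
(\epsilon_{bc}\epsilon_{cb})(\epsilon_{bd}\epsilon_{db})
(\epsilon_{cd}\epsilon_{dc})=-1.$$
In the product around an edge (\ref{around}), each factor
$\epsilon_{ac_j}\epsilon_{bc_j}$ occurs twice, so that product is $1$.
\done

\section{Thurston's equation and volume}

\subsection{The equation and the volume function}

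A vector $z\in(\C-\{0,1\})^{\Box}$ solves the \emph{generalized Thurston
equation with curvature $k$} if
\begin{equation}\label{thurston}
z(q')=\frac1{1-z(q)}\quad(q\in\Box),\qquad
\prod_q z(q)^{i(q,e)}=\pm k(e)\quad(e\in E).
\end{equation}

The Lobachevsky function $\Lambda(x)=-\int_0^x\ln|2\sin r|\,dr$ is
continuous, odd and $\pi$-periodic, and it is smooth on $\R-\pi\Z$. For
$p\in\SAS(\T,k)$, write $p(q)=e^{\sqrt{-1}\,\theta(q)}$. The
\emph{volume} of $p$ is $\Vol(p)=\sum_q\Lambda(\theta(q))$. By
compactness, $\Vol$ has a maximum point whenever $\SAS(\T,k)$ is not
empty.

From now on $p$ is a local maximum point. If $w\in\TAS$, then the angles
$\theta+w$ again define a point of $\SAS(\T,k)$. Hence
\begin{equation}\label{f}
f(w)=\sum_q\Lambda(\theta(q)+w(q)),\qquad w\in\TAS,
\end{equation}
has a local maximum at $w=0$.

\subsection{Proof of theorem 1.1(a)}

Suppose that $\sin\theta(q)\neq0$ for all $q$, and define
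\begin{equation}\label{shape}
z(q)=p(q)\,\frac{\sin\theta(q')}{\sin\theta(q'')}\ \in\ \C-\R.
\end{equation}
Let $\alpha,\beta,\gamma$ be the values of $\theta$ at $q,q',q''$. Since
$\alpha+\beta+\gamma\equiv\pi \pmod{2\pi}$,
$$z(q)+\frac1{z(q')}
=\frac{e^{\sqrt{-1}\,\alpha}\sin\beta+e^{-\sqrt{-1}\,\beta}\sin\alpha}
{\sin\gamma}=\frac{\sin(\alpha+\beta)}{\sin\gamma}=1.$$
This is the first equation in (\ref{thurston}).

The function $f$ is smooth near $0$, so its derivative at $0$ vanishes.
This says that the vector $y(q)=\ln|2\sin\theta(q)|$ is orthogonal to
$\TAS$. As $\ln|z(q)|=y(q')-y(q'')$, lemma 2.1(b) shows that
$\prod_q z(q)^{i(q,e)}$ has modulus $1$. By (\ref{sas}) and
(\ref{shape}), this product is a real multiple of $k(e)$. So it equals
$\pm k(e)$. \done

\section{Maximum volume and normal surfaces}

\subsection{The volume along a parabola}

\head{Lemma 4.1} {\it Fix real numbers $x,\alpha,\beta$. As $s\to0^+$,
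$$\Lambda(x+\alpha s+\beta s^2)+\Lambda(x-\alpha s+\beta s^2)-2\Lambda(x)
=2m\beta\,s^2\ln(1/s)+O(s^2),$$
where
$$m=\begin{cases}
0&\text{if }x\notin\pi\Z,\\
1&\text{if }x\in\pi\Z\text{ and }\alpha\neq0,\\
2&\text{if }x\in\pi\Z\text{ and }\alpha=0.
\end{cases}$$}

\head{Proof.} If $x\notin\pi\Z$, this is Taylor's formula. Otherwise we
may assume $x=0$ by periodicity. Since $\Lambda$ is odd, the left side is
$$\Lambda(\alpha s+\beta s^2)-\Lambda(\alpha s-\beta s^2)
=-s^2\int_{-\beta}^{\beta}\ln|2\sin(\alpha s+rs^2)|\,dr.$$
Uniformly in $r$, the integrand is $\ln s+O(1)$ if $\alpha\neq0$, and is
$2\ln s+\ln|r|+O(1)$ if $\alpha=0$. As $\ln|r|$ is integrable, the lemma
follows. \done

\head{Proposition 4.2} {\it For all $u,v\in\TAS$,
\begin{equation}\label{key}
\sum_{q\ \mathrm{flat},\ u(q)=0}v(q)=0.
\end{equation}}

\head{Proof.} Let $m_u(q)$ be the number $m$ of lemma 4.1 for
$x=\theta(q)$ and $\alpha=u(q)$. Summing the lemma over $q$, with
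$\beta=v(q)$, gives
\begin{equation}\label{parabola}
f(su+s^2v)+f(-su+s^2v)-2f(0)=2(m_u,v)\,s^2\ln(1/s)+O(s^2).
\end{equation}
The left side is at most $0$ for small $s$, so $(m_u,v)\le0$. The same
holds for $-v$, so $(m_u,v)=0$. This applies also to $u=0$. The sum in
(\ref{key}) is $(m_u,v)-\frac12(m_0,v)$, and therefore vanishes. \done

\subsection{Proof of theorem 1.1(b)}

By lemma 2.1(a), it is enough to find a vector orthogonal to $\TAS$ of
the form
\begin{equation}\label{twoquad}
q_0^*\qquad\text{or}\qquad\lambda q_0^*+q_1^*,
\end{equation}
where $q_1\neq q_0$ is flat and $\lambda$ is a positive rational number.

Let $H=\{w\in\TAS\mid w(q_0)=0\}$. If $H=\TAS$, take $q_0^*$. Otherwise,
since (\ref{tas}) has integer coefficients, there is a rational
$v\in\TAS$ with $v(q_0)=1$. A real vector space is not a finite union of
proper subspaces. So we can choose $u\in H$ which vanishes only at those
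quadrilaterals where all of $H$ vanishes.

The sum (\ref{key}) contains the term $v(q_0)=1$, so it also contains a
negative term. Thus there is a flat $q_1$ with $u(q_1)=0$ and
$v(q_1)=-\lambda<0$. For any $w\in\TAS$, the vector $w-w(q_0)v$ lies in
$H$, and hence vanishes at $q_1$. This means
$\lambda w(q_0)+w(q_1)=0$, as required. \done

\subsection{Embedded surfaces}

We now prove theorem 1.2. By Haken's construction \cite{Ha}, a solution
in non-negative integers with at most one non-zero quadrilateral
coordinate in each tetrahedron is the coordinate vector of an embedded
normal surface. So (\ref{twoquad}) and lemma 2.1(a) give the theorem,
unless the vector found is $y=\lambda q_0^*+q_1^*$ with $q_0,q_1$ in one
tetrahedron. In that case, the third quadrilateral $q_2$ of this
tetrahedron is also flat, by (\ref{sas}).

Put $w(q)=y(q')-y(q'')$. Its sum over each tetrahedron is zero, so
$w\in\TAS$ by lemma 2.1(b). It takes the values
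$\pm(1,-\lambda,\lambda-1)$ at $(q_0,q_1,q_2)$ and vanishes elsewhere.
Suppose $\lambda\neq1$. After replacing $w$ by $-w$ if necessary, these
values are $\alpha,\beta,-\alpha-\beta$ in some order, with
$\alpha,\beta>0$. Since $\Lambda(0)=0$ and $\Lambda$ is strictly concave
on $[0,\pi/2]$, for small $s>0$ we have
$$f(sw)-f(0)=\Lambda(s\alpha)+\Lambda(s\beta)-\Lambda(s\alpha+s\beta)>0,$$
which is impossible. So $\lambda=1$, and
$q_2^*=(q_0^*+q_1^*+q_2^*)-y$ is orthogonal to $\TAS$. By lemma 2.1(a),
it gives an embedded surface with one quadrilateral type. \done

Together with proposition 2.2 and theorem 1.1(a), this shows that every
$(M,\T)$ has either a solution to the generalized Thurston equation with
$k=1$, or an embedded closed normal surface with one or two quadrilateral
types.

\section{A question}

Luo conjectured that for minimal triangulations of closed irreducible
orientable 3-manifolds, if all maximum points are smooth, then Thurston's
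equation has a solution with all edge products equal to $1$. Guo
\cite{Guo} recently disproved this with a triangulation of $L(3,1)$, so
the signs in (\ref{thurston}) cannot be dropped in general.

In the non-smooth case, Luo and Tillmann \cite{LT2} obtain strong
restrictions on the topology of a minimally triangulated closed
3-manifold. They work with solutions to Haken's equation whose
coordinates may be negative. Can their argument be shortened by using the
non-negative solutions of theorem 1.1(b) and the surface of theorem 1.2?

\section{Appendix}

\subsection{Critical points}

In \cite[theorem 4.1]{Lu1}, the point $p$ is only assumed to be
\emph{critical}, meaning that $\lim_{t\to0}\frac{d}{dt}f(tw)=0$ for all
$w\in\TAS$. Theorem 1.1 holds under this assumption too. The proof of (a)
is unchanged. For (b), it suffices to show that $f(w)=f(0)+O(|w|^2)$.
Indeed, the left side of (\ref{parabola}) is then $O(s^2)$, which again
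forces $(m_u,v)=0$.

The calculation is the one behind \cite[(4.8)]{Lu1}. With $0\ln0=0$, the
function $\Lambda(x)+x\ln|x|$ is smooth near $0$. So $f=R-S$ near $0$,
where $R$ is smooth and $S(w)=\sum_{q\text{ flat}}w(q)\ln|w(q)|$. As
$t\to0^+$,
$$\frac{f(tw)-f(0)}{t}
=dR_0(w)-S(w)-\ln t\sum_{q\text{ flat}}w(q)+o(1).$$
The left side tends to $0$ by the mean value theorem. Hence the
coefficient of $\ln t$ vanishes and $S=dR_0$. Therefore
$f(w)=R(w)-dR_0(w)=f(0)+O(|w|^2)$.

\subsection{Prescribed curvature}

Theorem 1.1 needs no hypothesis on $k$. To show that it is not vacuous
for the curvatures considered in \cite{Lu1}, we include a shortened form
of the existence proof in \cite[proposition 2.6]{Lu1}.

\head{Proposition 6.1} {\it Suppose that $M$ is connected, that
$\prod_{e\in E}k(e)=1$, and that $\prod_{e\ni a}k(e)=1$ for each vertex
$a$ of $M$, loops being counted twice. Then $\SAS(\T,k)$ is not empty.}

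\head{Proof.} The left sides of (\ref{sas}) define a homomorphism
$(\Sone)^{\Box}\to(\Sone)^T\times(\Sone)^E$. Its image contains $(-1,1)$
by proposition 2.2, so it is enough to show that the image contains
$(1,k)$. A closed subgroup of a torus is the common kernel of the
characters which are trivial on it. Here these characters are the
functions $h:E\cup T\to\Z$ for which (\ref{mult}) gives $y=0$ on $\Box$.
We must show that $\prod_e k(e)^{h(e)}=1$ for each such $h$.

Extend $y$ as in lemma 2.1. By Haken's equation, the integer $y(t_a)$
depends only on the vertex of $M$ which $a$ represents. By (\ref{arc}),
$y(t_a)+y(t_b)=-2h(ab)$. Since $M$ is connected, all $y(t_a)$ have the
same parity. Write $-y(t_a)=2\nu(a)+\delta$ with $\nu(a)\in\Z$ and a
fixed $\delta\in\{0,1\}$. Then $h(ab)=\nu(a)+\nu(b)+\delta$, and
$$\prod_e k(e)^{h(e)}=\Big(\prod_e k(e)\Big)^{\delta}\,
\prod_a\Big(\prod_{e\ni a}k(e)\Big)^{\nu(a)}=1.$$
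\done

\end{document}
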